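# The reliability function of variable-length feedback coding over an unknown channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burnashev determined the optimal error exponent of variable-length feedback codes over a known discrete memoryless channel. We solve the corresponding problem when the channel is only known to lie in a given family. For every family of channels on finite alphabets, we give a single-letter necessary and sufficient condition for positive rates and exponents to be achievable by one sequence of codes. For a binary symmetric channel of unknown polarity, the reliability function is min{B(1−R/C), B/2−R}. The coding scheme adapts the explore–exploit–test principle that Hemo, Gafni, Cohen and Zhao used for anomaly search.

## 1. The problem and previous results

The alphabets $\mathcal X,\mathcal Y$ are finite, and logarithms are natural. A channel $W$ has rows $W_x$ and capacity $C(W)$. Put $B(W)=\max_{x,a}D(W_x\|W_a)$.

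In a variable-length feedback code, the transmitter holds $S$, which consists of a uniform message $m\in[M]$ and possibly private randomness. Both terminals may share independent randomness $\omega$. The inputs are $X_t=f_t(\omega,S,Y^{t-1})$. At a stopping time $\tau$ of the process $(\omega,Y^t)$, the receiver outputs $\hat m$. Write $P_e(W)=\mathbb P_W(\hat m\ne m)$.

Let $\mathcal W$ be any family of channels. Let $R,E:\mathcal W\to(0,\infty)$, with $R$ continuous, which is automatic for finite families. Call $(R,E)$ **achievable** if one sequence of codes, with $M\to\infty$, satisfies
$$
\frac{\log M}{\mathbb E_W\tau}\to R(W),\qquad
\liminf\frac{-\log P_e(W)}{\mathbb E_W\tau}\ge E(W)
\qquad\text{for every }W\in\mathcal W .
$$
The problem is to determine the achievable pairs. To my knowledge, the best previous results are the following.

* **Known channel.** Burnashev [1] proved that the optimal exponent is $E_B=B(1-R/C)$.
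* **Special families.** Tchamkerten and Telatar [2] attained $E_B$ universally on families of binary symmetric channels (BSCs) and of Z channels, while guaranteeing at least a given fraction of capacity. They also showed that $E_B$ is not universally attainable for certain pairs of channels, including $\{\mathrm{BSC}(p),\mathrm{BSC}(1-p)\}$ [2, 3].
* **Finite families.** Mahajan and Tatikonda [4] formulated the problem of finding the exponent region. Their inner bound loses a constant factor against $E_B$, and their outer bound is $E_B$ itself. They let the message size vary, and left open whether this helps.
* **Non-vanishing error.** Recent work on unknown channels [5, 6] gives second-order rate bounds at a fixed error probability. It does not determine the exponents.

In the **multi-size model** of [4], the family has $L<\infty$ members and $S$ contains uniform messages $m_\ell\in[M_\ell]$ for $\ell\le L$. The receiver outputs $(\hat\ell,\hat m)$ and errs if $\hat m\neq m_{\hat\ell}$. The rate is $\mathbb E_W\log M_{\hat\ell}/\mathbb E_W\tau$. We require all the $\log M_\ell$ to diverge at the same order. Some restriction is needed, since a rare wild guess at an enormous message would otherwise inflate the rate without bound.

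## 2. New results

A **design** is a pair of nonnegative measures, $\mu$ on $\mathcal X^2$ and $\nu$ on $\mathcal X^3$, with total mass $|\mu|+|\nu|=1$. Define
$$
J_W(\mu)=\inf_q\sum_{x,a}\mu(x,a)D(W_x\|q_a)=|\mu|\,I(X;Y\mid A).
$$
Here $q$ ranges over channels with positive entries, $(X,A)\sim\mu/|\mu|$, and $Y\sim W_X$. The function $J_W$ is monotone and homogeneous, and $J_W(\mu)\le|\mu|C(W)$.

Say that $V$ **can imitate** $W$ if $D(W_x\|V_a)<\infty$ for all $x,a$. This always holds when $V$ has positive entries. For such $V$, put
$$
\begin{aligned}
\Lambda_0(W,V)&=\sum\mu(x,a)\,D(W_x\|V_a)+\sum\nu(x,a_0,a_1)\,D(W_x\|V_{a_0}),\\
\Lambda_1(W,V)&=\sum\mu(x,a)\,D(W_x\|V_x)+\sum\nu(x,a_0,a_1)\,D(W_x\|V_{a_1}).
\end{aligned}
$$

For a function $T:\mathcal W\to(0,\infty)$, consider the following condition.

> **Condition $(\star_T)$.** For every $W\in\mathcal W$ there is a design with $J_W(\mu)\ge R(W)$ such that
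> $$\min\{\Lambda_0(W,V)-R(W),\ \Lambda_1(W,V)\}\ \ge\ \frac{T(V)}{T(W)}\,E(V)$$
> for every $V\in\mathcal W$ that can imitate $W$.

**Theorem 1.** For every family $\mathcal W$, the pair $(R,E)$ is achievable if and only if $(\star_T)$ holds with $T=1/R$.

**Theorem 2.** In the multi-size model, $(R,E)$ is achievable if and only if $(\star_T)$ holds for some $T$.

In both theorems, deterministic codes suffice. For constant $R$ and $E$, Theorem 1 gives the reliability function of the family:
$$
E^*(R)=\inf_{W}\ \max_{(\mu,\nu):\,J_W(\mu)\ge R}\ \inf_{V\text{ can imitate }W}\ \min\{\Lambda_0(W,V)-R,\ \Lambda_1(W,V)\}.
$$

The measure $\mu$ describes a data phase and $\nu$ a confirmation phase. The letter $x$ is sent while decoding is going well, and $a,a_0,a_1$ are alarm letters. An error occurs when the true channel $V$ imitates a successful transmission over $W$. The two terms of the minimum correspond to decoding going wrong at the start and at the end of the data phase.

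**Corollary 3 (unknown polarity).** Let $\mathcal W=\{\mathrm{BSC}(p),\mathrm{BSC}(1-p)\}$ with $0<p<1/2$. For $0<R<C$,
$$
E^*(R)=\min\{B(1-R/C),\ B/2-R\}.
$$
So not knowing the polarity costs nothing exactly when $R\ge BC/(2B-2C)$. For this family, the multi-size region is strictly larger than the single-size region, which answers the question in [4].

**Corollary 4 (universality of Burnashev's exponent).** Suppose all channels in $\mathcal W$ have positive entries and $0<R<C$ on $\mathcal W$.

(a) Let $\mathcal W$ be finite. Suppose each $W$ has a capacity-achieving input $P_W$ on whose support $W$ differs from every other member. (This is automatic for binary input.) Then there is $\gamma_0<1$ such that $(R,E_B)$ is achievable whenever $R\ge\gamma_0C$ on $\mathcal W$.

(b) Let $\mathcal W$ consist of the BSCs with $p$ in a nondegenerate subinterval of $(0,1/2)$. Then $(R,E_B)$ is achievable if and only if, for some constant $\kappa>0$,
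$$\frac1{R(p)}=\frac1{C(p)}+\frac{\kappa}{1-2p}.$$
In particular, "at least a given fraction of capacity" in [2] cannot be improved to "exactly".

(c) If $\mathcal W$ has nonempty interior in the set of all channels, then $(R,E_B)$ is not achievable for any $R$.

**Origin of the ideas.** The search algorithm of Hemo, Gafni, Cohen and Zhao [7] explores briefly and then acts as if its estimate were correct. It stops using a likelihood ratio with an estimate from earlier data in the numerator and the worst alternative in the denominator, a statistic going back to Robbins and Siegmund [8]. The error bound holds even when the estimate is wrong, so exploration can take negligible time. We use this principle to remove the linear training cost paid in [4].

The confirmation phase is due to Yamamoto and Itoh [9]. Raising an alarm during data transmission goes back to Kudryashov [10]; see also [11]. Splitting a converse at a posterior threshold follows Berlin et al. [12]. Our converse adds two coupled false messages, which yield one design that works against all alternative channels at once.

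## 3. Achievability

Assume $(\star_T)$ and fix a design for each channel. In both theorems $T$ is continuous. Put $r=TR$ and $\beta=TE$. For a large integer $n$, let
$$
K=\lceil\sqrt n\,\rceil,\qquad b=n/K,\qquad \epsilon=1/\log n,\qquad \eta=n^{-1/8}.
$$
With each $U\in\mathcal W$ associate a message of size $M_U=\lceil e^{nr(U)}\rceil$. In Theorem 1 we have $r\equiv1$, and this is the same message for all $U$.

### 3.1 The code

The code repeats the following round until it stops.

**Explore.** Send each input letter $K$ times, and let $\hat W$ be the empirical channel. By a fixed rule, both terminals choose a candidate $U\in\mathcal W$ with $T(U)\le n$ and
$$|U_x(y)-\hat W_x(y)|\le\eta\,\hat W_x(y)\quad\text{for all }x,y.$$
If there is none, start a new round.

**Exploit.** Let $(\mu,\nu)$ be the design of $U$. Define positive integer arrays entrywise by
$$
N=\big\lceil bT(U)((1+\epsilon)\mu+\epsilon)\big\rceil,\qquad
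N'=\big\lceil bT(U)((1+\epsilon)\nu+\epsilon)\big\rceil .
$$
Fix a word $\mathbf a$ with $\sum_xN(x,a)$ copies of each letter $a$. Let $\Sigma$ be the set of words whose joint composition with $\mathbf a$ is $N$. Choose $Q=\lceil e^{br(U)}\rceil$ codewords in $\Sigma$, with repetitions allowed, and a decoder, so as to minimize the maximal error over $U$. Also fix words $\mathbf c,\mathbf a_0,\mathbf a_1$ with joint composition $N'$.

Write the message as $K$ digits in $[Q]$. Send $K$ data blocks followed by $K$ confirmation blocks. The receiver decodes one digit from each data block. Through feedback, the transmitter learns the index $k$ of the first wrongly decoded digit, if there is one.

* Data block $i$ carries the codeword of digit $i$, unless $i>k$. In that case it carries $\mathbf a$.
* If no digit is wrong, every confirmation block carries $\mathbf c$.
* Otherwise, confirmation block $i$ carries $\mathbf a_1$ for $i<k$ and $\mathbf a_0$ for $i\ge k$.

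**Test.** Let $\mathbf y$ be the output of these $2K$ blocks and $\hat m$ the decoded string. Let $p_V(\mathbf y|j)$ be the probability of $\mathbf y$ when this encoder sends message $j$ over $V$. Stop and output $\hat m$ if it is a valid message and
$$
p_U(\mathbf y|\hat m)\ \ge\ e^{n\beta(V)-\epsilon n}\sum_{j\ne\hat m}p_V(\mathbf y|j)\qquad\text{for all }V\in\mathcal W. \tag{1}
$$

### 3.2 Analysis

**Lemma 5.** Under any $V\in\mathcal W$, a round with a uniform message ends in a wrong decision with probability at most $e^{-n\beta(V)+\epsilon n}$.

*Proof.* Condition on the exploration outputs, which are independent of the message. By (1), the probability is
$$
\frac1{M_U}\sum_{\mathbf y\text{ accepted}}\ \sum_{j\ne\hat m(\mathbf y)}p_V(\mathbf y|j)
\le e^{-n\beta(V)+\epsilon n}\,\frac1{M_U}\sum_{\mathbf y}p_U(\mathbf y|\hat m(\mathbf y)).
$$
The last sum is at most $M_U$. ∎

**Lemma 6.** Fix $W\in\mathcal W$. Uniformly in the message, a round over $W$ has mean length $nT(W)+o(n)$ and stops with probability $1-o(1)$.

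*Proof.* Implied constants may depend on $W$, but not on the alternative $V$.

*Exploration.* By Hoeffding's inequality, $W$ itself qualifies as a candidate except with probability $\exp(-\Omega(n^{1/4}))$. When it qualifies, $U$ exists, has the same zeros as $W$, and satisfies $U_x(y)=(1+O(\eta))W_x(y)$. By continuity, $T(U)\to T(W)$ and $r(U)\to r(W)$, so the round has length $nT(W)+o(n)$. Every round has length $O(n^2)$, and the claim about the mean follows. From now on, condition on such a $U$.

*Decoding.* Let $q_a$ be the output law of $U$ under the input law $N(\cdot|a)$, and put
$$\imath(\mathbf x,\mathbf y)=\sum_t\log\frac{U_{x_t}(y_t)}{q_{a_t}(y_t)}.$$
If $\mathbf x\in\Sigma$ is sent over $U$, this is a sum of $O(b)$ independent terms of size $O(\log n)$. Its mean is $J_U(N)\ge(1+\epsilon)br(U)$. By Hoeffding's inequality, it exceeds $\theta=(1+\epsilon/2)br(U)$ except with probability $\exp(-\Omega(\sqrt n/\log^4n))$.

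By the standard type bound, the uniform law on $\Sigma$ is at most $n^{O(1)}\prod_tN(x_t|a_t)$. Markov's inequality then shows that an independent uniform word of $\Sigma$ has $\imath>\theta$ with probability at most $n^{O(1)}e^{-\theta}$.

Draw $2Q$ independent uniform words, decode to the unique word with $\imath>\theta$, and discard the worse half. This shows that the chosen block code has maximal error $\exp(-\Omega(\sqrt n/\log^4n))$ over $U$. Replacing $U$ by $W$ multiplies block probabilities by at most $e^{O(\eta b)}=e^{O(n^{3/8})}$. Hence all $K$ digits are correct with probability $1-o(1)$.

*Typicality.* Divide the data blocks into cells according to the value $(x,a)$ of the correct codeword and $\mathbf a$. Divide the confirmation blocks according to the value $(x,a_0,a_1)$ of $(\mathbf c,\mathbf a_0,\mathbf a_1)$. Every cell has $\Omega(\epsilon b)$ positions.

By Hoeffding's inequality and a union bound, there is $\eta'=O(\eta)$ such that the following event has probability $1-o(1)$: all digits are correct, and in every cell each output $y$ has relative frequency in $[(1-\eta')U_x(y),(1+\eta')U_x(y)]$. We show that (1) holds on this event.

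*The test passes.* Put $h=\sum N(x,a)H(U_x)+\sum N'(x,a_0,a_1)H(U_x)=O(b)$. Then
$$
-\log p_U(\mathbf y|\hat m)\le(1+\eta')Kh. \tag{2}
$$
Let $j$ first differ from $\hat m$ at digit $k$. On seeing $\mathbf y$, a transmitter holding $j$ would send the same first $k-1$ data blocks and would detect an error at block $k$. Consider a cell of size $s$ with true letter $x$, in which this transmitter would send a fixed letter $a'$. Its contribution to $-\log p_V(\mathbf y|j)$ is at least
$$(1-\eta')\,s\,[H(U_x)+D(U_x\|V_{a'})].$$

If $V$ cannot imitate $U$, every confirmation block contributes $+\infty$, because $N'$ has full support. Then (1) holds for this $V$.

Otherwise, pair data block $i$ with confirmation block $i$. A pair with $i<k$ contributes at least
$$(1-\eta')\,[h+(1+\epsilon)bT(U)\Lambda_1(U,V)].$$
A pair with $i>k$ contributes at least the same expression with $\Lambda_0$ in place of $\Lambda_1$. The pair $i=k$ contributes at least zero.

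By $(\star_T)$, we have $T(U)\Lambda_1\ge\beta(V)$ and $T(U)\Lambda_0\ge\beta(V)+r(U)$. Also $(1-\eta')(1+\epsilon)(1-1/K)\ge1$ for large $n$. Therefore
$$
-\log p_V(\mathbf y|j)\ge(1-\eta')(K-1)h+n\beta(V)+(K-k)br(U).
$$
There are at most $Q^{K-k+1}\le\exp\{(K-k)br(U)+O(\sqrt n)\}$ such messages $j$. Summing over $k$ and using (2) gives
$$
\log\frac{p_U(\mathbf y|\hat m)}{\sum_{j\ne\hat m}p_V(\mathbf y|j)}\ge n\beta(V)-O(\eta n),
$$
uniformly in $V$. Since $\eta=o(\epsilon)$, (1) follows. ∎

Given $S$, the rounds are i.i.d. Wald's identity and the two lemmas give, for every $W$ and all large $n$,
$$
\mathbb E_W\tau=nT(W)+o(n),\qquad P_e(W)\le2e^{-n\beta(W)+\epsilon n}.
$$
For a finite family, the final candidate equals $W$ with probability $1-o(1)$, so $\mathbb E_W\log M_{\hat\ell}=nr(W)+o(n)$. This proves achievability in both theorems.

## 4. Converse

We treat both models together. The single-size model is the case $L=1$, with any family $\mathcal W$.

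Take codes achieving $(R,E)$, and put $n=\max_\ell\log M_\ell$. In Theorem 1, $\mathbb E_V\tau/n\to T(V):=1/R(V)$. In Theorem 2, pass to a subsequence on which $\mathbb E_V\tau/n\to T(V)\in(0,\infty)$ for each of the finitely many $V$.

Fix $W\in\mathcal W$ and put $r=T(W)R(W)$. We construct a design for $W$. Unless marked otherwise, probabilities are under $W$, so $\mathbb E\tau=O(n)$ and $P_e\to0$. **All entropies and mutual informations below are conditional on $\omega$.** Let the channel keep running after $\tau$ with a fixed input.

### Step 1: the end of the data phase

Let $\pi_{\ell,t}(j)=\mathbb P(m_\ell=j\mid\omega,Y^t)$, and define
$$
\sigma_\ell=\tau\wedge\inf\{t\ge0:\pi_{\ell,t}(m_\ell)\ge n^{-4}\},\qquad
\sigma=\sigma_{\hat\ell},\qquad G=(\hat\ell,\sigma,Y^\sigma).
$$
Since $\mathbb E\sigma=O(n)$, we have $H(\hat\ell,\sigma)=O(\log n)$.

The list $\{j:\pi_{\hat\ell,\sigma}(j)\ge n^{-4}\}$ is determined by $(\omega,G)$ and has at most $n^4$ elements. If it misses $m_{\hat\ell}$, then $\sigma=\tau$, and the decoder either errs or correctly outputs a message of posterior probability below $n^{-4}$. This has probability at most $P_e+n^{-4}$. Fano's inequality for lists gives $H(m_{\hat\ell}\mid G)=o(n)$.

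Apply data processing to $D(P_{S|\omega,G}\|P_S)$ for each value of $(\omega,G)$. This gives
$$
I(S;G)\ge\mathbb E\log M_{\hat\ell}-H(m_{\hat\ell}\mid G)=nr-o(n). \tag{3}
$$
Since $G$ is determined by $(\omega,Y^\tau,\sigma)$, we also have
$$
I(S;Y^\tau)\ge I(S;G)-O(\log n). \tag{4}
$$

### Step 2: two false messages

Let $S^0$ be an independent copy of $S$. Let $S^1$ be a fresh sample from $P_{S|\omega,G}$, realized as $S^1=\psi(\omega,G,\xi)$ with $\xi$ uniform and independent of everything else. Then each $(\omega,S^i)$ has the law of $(\omega,S)$, and
$$
(\omega,G,S^1)\overset d=(\omega,G,S). \tag{5}
$$
Let $A^i_t=f_t(\omega,S^i,Y^{t-1})$ be the input that a transmitter holding $S^i$ would send on seeing the actual outputs. We claim that
$$
\mathbb P\big(\hat m=m_{\hat\ell}(S^i)\big)\to0\qquad(i=0,1). \tag{6}
$$
For $i=0$, the probability is at most $1/\min_\ell M_\ell$.

For $i=1$, it suffices to show that $m_{\hat\ell}(S^1)=m_{\hat\ell}(S)$ has vanishing probability. Let $\rho_t$ be the law of $Y_t$ given $(\omega,Y^{t-1})$. Then
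$$
\mathbb P\big(\rho_t(Y_t)<n^{-2}\text{ for some }t\le\tau\big)\le|\mathcal Y|\,n^{-2}\,\mathbb E\tau\to0 .
$$
Bayes' rule gives $\pi_{\ell,t}(j)\le\pi_{\ell,t-1}(j)/\rho_t(Y_t)$. So, by the definition of $\sigma$, we have $\pi_{\hat\ell,\sigma}(m_{\hat\ell})\le n^{-2}$ with probability $1-o(1)$.

Now condition on $\omega$, and let $g=(\ell,t,y^t)$ range over the possible values of $G$. The probability of a collision at a message of posterior probability at most $n^{-2}$ is
$$
\sum_g\ \sum_{j:\,\pi_{\ell,t}(j)\le n^{-2}}\mathbb P(G=g,m_\ell=j)\,\mathbb P(m_\ell=j\mid G=g).
$$
The first factor is at most $n^{-2}\mathbb P(Y^t=y^t)$, and every possible $g$ has $\tau\ge t$ on $y^t$. Hence the sum is at most $n^{-2}L\sum_{t\ge0}\mathbb P(\tau\ge t)$. Its mean over $\omega$ is $O(1/n)$, which proves (6).

### Step 3: the design

Define
$$
\mu_n(x,a)=\frac{\mathbb E\,\#\{1\le t\le\sigma:(X_t,A^0_t)=(x,a)\}}{\mathbb E\tau},
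$$
$$
\nu_n(x,a_0,a_1)=\frac{\mathbb E\,\#\{\sigma<t\le\tau:(X_t,A^0_t,A^1_t)=(x,a_0,a_1)\}}{\mathbb E\tau}.
$$
These are designs. Pass to a subsequence on which they converge to $(\mu,\nu)$. Nothing in this construction depends on an alternative channel $V$.

**Counting fact.** Adding the requirement $Y_t=y$ to any one of these counts multiplies its expectation by $W_x(y)$, up to an additive error $O(\sqrt n)$.

To prove this, fix $\ell$. Let $\chi_t^\ell$ indicate that $t$ is counted when $\sigma$ is replaced by $\sigma_\ell$ and $S^1$ by $\psi(\omega,(\ell,\sigma_\ell,Y^{\sigma_\ell}),\xi)$. This indicator is predictable for the filtration generated by $(\omega,S,S^0,\xi,Y^t)$. Therefore the martingale sum
$$
Z_\ell=\sum_t\chi^\ell_t\,\big(\mathbf 1\{Y_t=y\}-W_x(y)\big)
$$
satisfies $\mathbb EZ_\ell^2\le\mathbb E\tau$. The error in question is $\mathbb EZ_{\hat\ell}$, and its absolute value is at most $L\sqrt{\mathbb E\tau}$.

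### Step 4: the rate constraint

Let $q$ be a channel with positive entries. For fixed $(\omega,S^0,t)$, the product $\prod_{s\le t}q_{A^0_s}(y_s)$ is a probability law on $\mathcal Y^t$. By the independence of $S^0$ and the cross-entropy bound,
$$
H(G)=H(G\mid S^0)\le O(\log n)-\mathbb E\sum_{t\le\sigma}\log q_{A^0_t}(Y_t).
$$
Also $\mathbb P(G=(\ell,t,y^t)\mid\omega,S)\le\mathbb P(Y^t=y^t\mid\omega,S)$, so
$$
H(G\mid S)\ge-\mathbb E\sum_{t\le\sigma}\log W_{X_t}(Y_t).
$$
Subtract, use (3) and the counting fact, and divide by $\mathbb E\tau\sim nT(W)$. In the limit,
$$R(W)\le\sum\mu(x,a)D(W_x\|q_a).$$
Taking the infimum over $q$ gives $J_W(\mu)\ge R(W)$.

### Step 5: the exponent constraints

Let $V\in\mathcal W$ be able to imitate $W$. Then all per-letter logarithms below are bounded. Let $\Delta_i$ be the relative entropy of the law of $(\omega,S^i,Y^\tau)$ under $W$ with respect to the law of $(\omega,S,Y^\tau)$ under $V$.

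The event of a decoding error has probability $1-o(1)$ under the first law, by (6). It has probability $P_e(V)$ under the second. Binary data processing gives
$$
\liminf\frac{\Delta_i}{\mathbb E\tau}\ge\frac{T(V)}{T(W)}E(V). \tag{7}
$$

Since $(\omega,S^i)$ has the law of $(\omega,S)$,
$$\Delta_i=-H(Y^\tau\mid S^i)-\mathbb E\sum_{t\le\tau}\log V_{A^i_t}(Y_t).$$
Using $H(Y^\tau\mid S)=-\mathbb E\sum_{t\le\tau}\log W_{X_t}(Y_t)$, we obtain
$$
\Delta_i=\mathbb E\sum_{t\le\tau}\log\frac{W_{X_t}(Y_t)}{V_{A^i_t}(Y_t)}+I(S^i;Y^\tau)-I(S;Y^\tau). \tag{8}
$$

For $i=0$, we have $I(S^0;Y^\tau)=0$, while $I(S;Y^\tau)\ge nr-o(n)$ by (3) and (4). The counting fact gives
$$
\limsup\Delta_0/\mathbb E\tau\le\Lambda_0(W,V)-R(W).
$$

For $i=1$, data processing, (5) and (4) give
$$
I(S^1;Y^\tau)\le I(S^1;G)=I(S;G)\le I(S;Y^\tau)+O(\log n).
$$
Moreover, (5) gives
$$
\mathbb E\sum_{t\le\sigma}\log V_{A^1_t}(Y_t)=\mathbb E\sum_{t\le\sigma}\log V_{X_t}(Y_t).
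$$
Substituting both facts in (8) and applying the counting fact yields
$$
\limsup\Delta_1/\mathbb E\tau\le\Lambda_1(W,V).
$$
Together with (7), these two bounds prove $(\star_T)$. This completes the proofs of Theorems 1 and 2. ∎

## 5. Proofs of the corollaries

Let $W$ have positive entries. Any design with $J_W(\mu)\ge R(W)$ has $|\mu|\ge R(W)/C(W)$, and so
$$
\Lambda_1(W,W)\le B(W)\,|\nu|\le E_B(W). \tag{9}
$$

### Corollary 3

Call the two channels $W$ and $\bar W$. We have $D(W_x\|W_a)=B\,\mathbf 1\{x\ne a\}$ and $D(W_x\|\bar W_a)=B\,\mathbf 1\{x=a\}$. Hence
$$\Lambda_i(W,W)+\Lambda_i(W,\bar W)=B\qquad(i=0,1).$$
The case $i=0$ forces $E\le B/2-R$, and (9) forces $E\le B(1-R/C)$.

Conversely, suppose both inequalities hold. Let $\mu$ be uniform with mass $R/C$. Under $\nu$, let $a_0$ be uniform and independent of $x$, and give the set $\{a_1\neq x\}$ mass $E/B$. Then $J_W(\mu)=R$ and both values of $\Lambda_0$ equal $B/2$. The values of $\Lambda_1$ are $E$ and $B-E\ge E$. So the condition holds at $W$, and by symmetry at $\bar W$.

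For the last assertion, take $E\equiv B/3$ and $R(W)=4R(\bar W)$, with both rates small. The designs just described satisfy $(\star_T)$ with $T\equiv1$. With $T=1/R$ one would need $\Lambda_1(W,\bar W)\ge4B/3$, which is impossible. ∎

### Corollary 4

**(a)** Put $\gamma=R(W)/C(W)$ and $\mu=\gamma\,(P_W\times\mathrm{uniform})$, so that $J_W(\mu)=R(W)$. Let $\nu$ put mass $1-\gamma$ on $(x^*,a^*,a^*)$, where $(x^*,a^*)$ attains $B(W)$. Taking $q=V$ in the definition of $J_W$ shows that
$$
\min\{\Lambda_0-R(W),\ \Lambda_1\}\ge(1-\gamma)D(W_{x^*}\|V_{a^*}). \tag{10}
$$
This settles the case $V=W$. For $V\ne W$, write $P_WW$ for the output law. Then
$$
\Lambda_0-R(W)\ge\frac{\gamma}{|\mathcal X|}\sum_aD(P_WW\|V_a),\qquad
\Lambda_1\ge\gamma\sum_xP_W(x)D(W_x\|V_x).
$$
The first sum is positive because $C(V)>0$, and the second is positive by hypothesis. The required value $E_B(V)R(W)/R(V)$ tends to zero as $\gamma_0\to1$. There are finitely many pairs, so (a) follows.

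**A necessary condition for (b) and (c).** Put $u=1/R-1/C$ and $\beta=E_B/R=uB$. If $(R,E_B)$ is achievable, equality holds throughout (9). Thus $|\nu|=R(W)u(W)$, and $\nu$ is supported on triples with $D(W_x\|W_{a_1})=B(W)$. The constraint on $\Lambda_1$ then gives
$$
\beta(V)\le\frac{\max_xD(W_x\|V_x)}{R(W)}+u(W)\max_{(x,a):\,D(W_x\|W_a)=B(W)}D(W_x\|V_a). \tag{11}
$$

**(b)** Put $\lambda(v)=\log\frac{1-v}v$ and $\kappa(p)=(1-2p)u(p)$, so that $\beta=\kappa\lambda$. The binary divergence satisfies
$$D(p\|1-v)=D(p\|v)+(1-2p)\lambda(v).$$
Hence (11) implies
$$(\kappa(v)-\kappa(p))\,\lambda(v)\le 2D(p\|v)/R(p).$$
Exchanging $p$ and $v$ gives $|\kappa(v)-\kappa(p)|=O((v-p)^2)$ locally. So $\kappa$ is constant.

Conversely, suppose $\kappa$ is constant, and use the design from (a). The right side of (10) is $R(p)u(p)D(p\|1-v)\ge R(p)\beta(v)$, as required.

Finally, $R=\gamma C$ with $\gamma$ constant would make $C(p)$ proportional to $1-2p$. This contradicts the strict convexity of $C$.

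**(c)** The functions $W\mapsto D(W_x\|W_a)$, for $x\ne a$, are distinct and real-analytic on the connected set of positive channels. So one pair $(x,a)$ uniquely attains $B$ on some small open product of convex sets of rows, with closure in $\mathcal W$. On this set, Taylor expansion of (11) gives, uniformly,
$$
\beta(V)-\beta(W)\le g(W)\cdot(V_a-W_a)+O(\|V-W\|^2),\qquad g(W)_y=-u(W)\frac{W_x(y)}{W_a(y)}.
$$
Exchange $V$ and $W$ and use the continuity of $g$. It follows that $\beta$ is differentiable, with differential $g(W)\cdot dW_a$. In particular, $\beta$ depends only on the row $W_a$.

The same is then true of the derivative of $\log\beta$ along any direction $z\ne0$ for that row, where $\sum_yz_y=0$. This derivative equals
$$
-\frac{\sum_yz_yW_x(y)/W_a(y)}{D(W_x\|W_a)}.
$$
As a function of $W_x$, the numerator is affine and not identically zero, while the denominator is strictly convex. The ratio therefore cannot be constant on an open set, a contradiction. ∎
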